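\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\cMc}{\boldsymbol{M}^{(\mathsf{c})}}
\newcommand{\cMs}{\boldsymbol{M}^{(\mathsf{s})}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb{E}}

\title{Group Testing with Probabilistic Tests:\\
A Short Proof Without Disjunct Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Group testing locates the few defective members of a population by
examining pools of items. When the tests are probabilistic, a defective
item affects each of its pools only with probability $p$. For at most $K$
defectives among $N$ items, Cheraghchi, Hormati, Karbasi and Vetterli
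showed that a random design with the distance decoder succeeds with
$O(K\log(N)/p^3)$ tests for one fixed input, and with
$O(K^2\log(N/K)/p^3)$ tests for all inputs at once.

We give a short, self-contained proof of this theorem. It looks at two
items in one test, and then applies Markov's inequality once. The resulting
estimate covers both kinds of decoding error and both guarantees. It also
allows a denser design, for which $p^3$ improves to $p^2$ in both bounds.
\end{abstract}

\begin{IEEEkeywords}
Group testing, dilution noise, distance decoder, random designs.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{P}{ooling} makes it possible to find a small set of defective
items with far fewer tests than there are items. If the tests are reliable,
one negative pool clears all of its members. If a defective item is
\emph{active} in each pool only with probability $p$, a negative pool is
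merely evidence, and it is natural to clear an item once it has appeared in
sufficiently many of them. This rule is called the \emph{distance decoder}.

The main theorem of Cheraghchi, Hormati, Karbasi and
Vetterli~\cite[Theorem~4]{CHKV} concerns this decoder and pools that
contain each item independently. With $N$ items, of which at most $K\ll N$
are defective, it states that the failure probability tends to zero with
$O(K\log(N)/p^3)$ tests in the \emph{per-instance} scenario and with
$O(K^2\log(N/K)/p^3)$ tests in the \emph{universal} scenario.

Their proof goes through an adversarial problem, which is solved by
error-tolerant disjunct matrices. One Chernoff bound controls the number of
inactive entries in a column. A second one controls disjunctness, after
two-sided estimates of a $K$th power. Two parameters are then tuned, and
each of the two failure events is summed in each of the two scenarios.

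In this work we remove the intermediate problem. The adversary serves to
handle every pattern of inactive entries at once. The theorem does not ask
for this, because even the universal guarantee ranges only over inputs,
while the activations remain random. It therefore suffices to bound the
probability that \emph{one item} is misjudged on \emph{one input}. For that
bound we do not even need the probability that a test is negative, only the
probability that it contains one given item or two given items.

The direct route also gives more. Disjunctness allows an item to be hidden
by any defective in its pool, although only an active one can hide it.
Counting only the active ones permits pools that are larger by a factor of
order $1/p$, and saves the same factor in the number of tests.

Section~\ref{sec:related} discusses earlier arguments, and
Section~\ref{sec:problem} fixes the model and the decoder.
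Section~\ref{sec:design} contains the whole proof, followed by a matching
lower bound for the per-instance scenario. Section~\ref{sec:conclusion}
concludes.

\section{Related Work}
\label{sec:related}
The model, also known as dilution noise, was studied by Atia and
Saligrama~\cite{AS}, who obtained $O(K\log(N)/p^2)$ tests per instance with
a decoder that searches over defective sets. Deciding on each item
separately goes back to Malyutov and Mateev~\cite{MM}; see Scarlett and
Cevher~\cite{SC} for a general treatment.

Several works analyze other decoders of this type without disjunctness. The
noisy COMP decoder of Chan, Che, Jaggi and Saligrama~\cite{CCJS} uses a
threshold that depends on the weight of the item's column. Arpino, Grometto
and Bandeira~\cite{AGB} show that $O(K\log(N)/p)$ tests suffice for it per
instance, with exactly $K=\Theta(N^\theta)$ defectives. For each kind of
error, they condition on the column weight, apply a tail bound and average,
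and they then optimize the threshold. Cheng, Jaggi and Zhou~\cite{CJZ} treat
general monotone test functions, also with a known number of defectives.

Two works are closest to ours. Sharma and Murthy~\cite{SM} rank the items
by the statistic that the distance decoder thresholds. They compute the
relevant probabilities for one test exactly, and pass from per-instance to
universal guarantees by a union bound. Jain, Cardone and
Mohajer~\cite{JCM} count positive tests in a design with constant row
weight, and obtain $O(K\log(N)/p)$ tests per instance, improving an earlier
bound of theirs with $p^2$. They estimate two exact means in a separate
four-part proposition, put the threshold halfway between them, and apply
two Chernoff bounds. Both works assume exactly $K$ defectives.

The item-by-item analysis, the midpoint threshold and the union bound over
inputs are thus known ideas, and our use of Markov's inequality is
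Chernoff's method~\cite{Chernoff}. Nor do we improve on the best number of
tests for other decoders. Our contribution is the shorter argument. Two
one-line inequalities replace the exact means and their estimation. They
hold for every number of defectives up to $K$, and so give both halves of
the theorem of~\cite{CHKV} for its own design and decoder.

\section{Problem Definition}
\label{sec:problem}
The input is a vector $\vx\in\{0,1\}^N$ whose ones mark the defective
items. It is \emph{$K$-sparse}, meaning that it has at most $K$ ones. The
pools are the rows of an $M\times N$ boolean \emph{contact matrix} $\cMc$,
whose columns we denote by $\vc_1,\dots,\vc_N$. Each one in $\cMc$ is
independently kept with probability $p$ and otherwise replaced by zero,
which produces the \emph{sampling matrix} $\cMs$. Item $j$ is \emph{active}
in test $t$ if $\cMs_{tj}=1$. The outcome is the boolean product
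\[
  \vy=\cMs\cdot\vx ,
\]
so a test is positive exactly when some defective item is active in it. The
decoder sees $\cMc$ and $\vy$, but not $\cMs$.

\medskip\noindent\textbf{Distance decoder:} Let
\[
  d_i=|\supp(\vc_i)\setminus\supp(\vy)|
\]
be the number of negative tests that contain item $i$. For a threshold $e$
chosen in advance, declare $i$ defective if and only if $d_i\le e$.

\medskip
As in~\cite{CHKV}, there are two notions of failure. In both, probabilities
are taken over $\cMc$ and $\cMs$.
\begin{itemize}
\item \textbf{Per-Instance Scenario}: An arbitrary $K$-sparse input is
fixed beforehand, and failure means that it is decoded incorrectly.
\item \textbf{Universal Scenario}: Failure means that at least one
$K$-sparse input is decoded incorrectly.
\end{itemize}

\section{Probabilistic Design}
\label{sec:design}
We use the design of~\cite{CHKV}, in which the entries of $\cMc$ are
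independent and equal to one with probability $q=\alpha/K$.

\begin{theorem}
\label{thm:main}
Let $1\le K\le N$, $0<p\le1$ and $0<\alpha\le1/2$, and set
$e=(1-3p/4)\,qM$. The distance decoder fails with probability at most $1/N$
in the per-instance scenario if
\begin{equation}
\label{eq:instance}
  M\ge\frac{128\,K\ln N}{\alpha p^2},
\end{equation}
and in the universal scenario if
\begin{equation}
\label{eq:universal}
  M\ge\frac{192\,K^2\ln(3N/K)}{\alpha p^2}.
\end{equation}
\end{theorem}

For $K\le N/2$, which includes the range $K\ll N$ of~\cite{CHKV}, we have
$\ln(3N/K)\le3\ln(N/K)$. The choice $\alpha=p/8$ made there thus gives
\cite[Theorem~4]{CHKV}, with absolute constants. The choice $\alpha=1/2$
gives both bounds with $p^2$ in place of $p^3$.

\begin{IEEEproof}
Fix a $K$-sparse input $\vx$ and an item $i$. The tests are independent and
identically distributed, so $d_i\sim\Bin(M,r)$, where $r\le q$ is the
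probability that a test contains $i$ and is negative.

If $i$ is defective, it must be inactive in such a test. Hence
\begin{equation}
\label{eq:def}
  r\le(1-p)\,q \qquad\text{if } x_i=1.
\end{equation}
If $i$ is not defective, then for each defective $j$, a test contains both
$i$ and an active $j$ with probability $pq^2$. Hence
\begin{equation}
\label{eq:nondef}
  r\ge q-Kpq^2\ge(1-p/2)\,q \qquad\text{if } x_i=0.
\end{equation}
In either case the mean $rM$ lies on the correct side of $e$, at distance
at least $pqM/4$. Put $\lambda=p/8$ if $x_i=1$ and $\lambda=-p/8$ if
$x_i=0$, so that $\lambda(rM-e)\le-2\lambda^2qM$.

A wrong decision on $i$ forces $\lambda(d_i-e)\ge0$. By Markov's
inequality, and since $1+u\le\exp(u)\le1+u+u^2$ for $|u|\le1$,
\begin{align}
\Pr[i\text{ is misjudged}]
 &\le\E\exp\bigl(\lambda(d_i-e)\bigr)\nonumber\\
 &=\exp(-\lambda e)\bigl(1+r(\exp(\lambda)-1)\bigr)^M\nonumber\\
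 &\le\exp\bigl(\lambda(rM-e)+\lambda^2rM\bigr)\nonumber\\
 &\le\exp(-p^2qM/64).\label{eq:one}
\end{align}
It remains to sum this bound.
\begin{itemize}
\item \emph{Per-Instance Scenario.} Under \eqref{eq:instance}, the bound
\eqref{eq:one} is at most $N^{-2}$, and there are $N$ items.
\item \emph{Universal Scenario.} The number $V$ of $K$-sparse inputs
satisfies $N\le V\le(3N/K)^K$, because
\[
  V\Bigl(\frac KN\Bigr)^{K}
  \le\sum_{k=0}^{N}\binom Nk\Bigl(\frac KN\Bigr)^{k}
  =\Bigl(1+\frac KN\Bigr)^{N}\le3^K.
\]
Under \eqref{eq:universal}, the bound \eqref{eq:one} is therefore at most
$V^{-3}$. Its sum over the $NV$ pairs $(\vx,i)$ is at most
$N/V^2\le1/N$.
\end{itemize}
This proves both claims.
\end{IEEEproof}

\medskip
The rest of this section is not needed for the theorem.

\medskip
{\it Remark 1:} The universal bound holds whether $\cMs$ is shared by all
inputs or drawn anew for each. It also yields a fixed design: with
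probability at least $1-N^{-1/2}$, the matrix $\cMc$ has conditional
failure probability at most $N^{-1/2}$ over the activations.

\medskip
{\it Remark 2:} The disjunctness established along the way in~\cite{CHKV}
follows from the same calculation when $\alpha\le p/2$. For $|S|\le K$ and
$i\notin S$, a test contains $i$ and no member of $S$ with probability at
least $q-Kq^2\ge(1-p/2)q$, just as in \eqref{eq:nondef}. So under
\eqref{eq:universal}, with probability at least $1-1/N$, every pair $(S,i)$
has more than $e$ such tests; that is, $\cMc$ is $(K,e)$-disjunct. The
restriction on $\alpha$ is the source of the third power of $p$.

\medskip
{\it Remark 3:} The statement in~\cite{CHKV} leaves $e$ free, and its proof
takes $\alpha=p/8$ and $e=(1+p/2)(1-p)qM$. Our calculation covers this
threshold too, with the same $\lambda$. If $x_i=0$, then
$r\ge(1-p^2/8)q$, so $rM-e\ge pqM/4$ and \eqref{eq:one} stands. If $x_i=1$,
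then \eqref{eq:def} gives \eqref{eq:one} with an extra factor $1-p$ in the
exponent, and no error is possible when $p=1$. The same factor appears in
the bound on inactive entries in~\cite{CHKV}. The threshold of
Theorem~\ref{thm:main} avoids it.

\medskip
Although \eqref{eq:def} and \eqref{eq:nondef} are crude, the per-instance
bound with $\alpha=1/2$ has the best possible order for this design and
decoder. We show this by a standard $\chi^2$ comparison.

\begin{proposition}
Let $0<p\le1/2$ and $4\le K<N$. Suppose that, for some density $q\in(0,1]$
and some threshold $e$, the per-instance failure probability is less than
$1/2$ for every $K$-sparse input. Then
\[
  M>\frac{K\ln(N/4)}{4p^2}.
\]
\end{proposition}

\begin{IEEEproof}
Let $F(r)=\Pr[\Bin(M,r)\le e]$, which is nonincreasing in $r$, and let
$a=(1-p)q$. An input with a single defective shows that $F(a)>1/2$. A
non-defective item in an input with $K$ defectives shows that
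$F(q(1-pq)^K)<1/2$. Consequently
\[
  \exp(-2p)\le1-p<(1-pq)^K\le\exp(-pqK),
\]
and so $q<2/K\le1/2$. For the zero input, the $d_i$ are the independent
column weights. Thus $(1-F(q))^N>1/2$, which gives $F(q)<1/N$.

Let $P_r$ be the law of $M$ independent bits of mean $r$. The
Cauchy--Schwarz inequality, applied on the strings of weight at most $e$,
gives
\begin{align*}
  \frac14<F(a)^2
  &\le F(q)\sum_{w\in\{0,1\}^M}\frac{P_a(w)^2}{P_q(w)}\\
  &=F(q)\Bigl(1+\frac{p^2q}{1-q}\Bigr)^M
  \le\frac1N\exp\Bigl(\frac{4p^2M}{K}\Bigr).
\end{align*}
Taking logarithms completes the proof.
\end{IEEEproof}

The smaller bounds of~\cite{AGB,JCM} are consistent with this, since they
concern other decoders and a known number of defectives.

\section{Conclusion}
\label{sec:conclusion}
The guarantees of Cheraghchi, Hormati, Karbasi and Vetterli come from a gap
that is visible in a single test. A defective item lies in a given test
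with a negative outcome with probability at most $(1-p)q$, and any other
item does so with probability at least $(1-p/2)q$. One exponential moment
turns this gap into an error bound, and the two scenarios differ only in
how many times that bound is added. This proves their theorem without an
adversarial problem or disjunct matrices, and shows that $O(K\log(N)/p^2)$
and $O(K^2\log(N/K)/p^2)$ tests already suffice.

\end{document}
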